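\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sli}{\mathcal{P}}
\newcommand{\wpl}{\PP^1_{\mathbf{w}}}
\newcommand{\cohW}{\operatorname{coh}(\wpl)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
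\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\ToSS}{\mathrm{ToSS}}
\newcommand{\PToSS}{\PP\mathrm{ToSS}}
\newcommand{\Main}{\PToSS^{\star}}
\newcommand{\EQ}{\widetilde{\Omega}}

\title[Total semi-stability via one inequality]
{Total semi-stability conditions of Euclidean quivers via one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu and Zhang studied the total semi-stability conditions of a Euclidean quiver
through four lists of inequalities, computed type by type.
We replace the lists by one inequality and give a short proof that is the same in all types.
We recover their criterion and their description of the hearts,
and we obtain their linear contraction on the closure of the non-concentrated locus.
In type A this closure is the whole space.
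In types D and E it is not, and the linear contraction asserted for the whole space does not exist:
in type D two linear steps suffice, while in type E the space is disconnected.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

%=========================================================
\section{Introduction}
%=========================================================
\subsection{Stability conditions}

Bridgeland \cite{B} attached to a triangulated category $\D$ a complex manifold $\Stab\D$,
and a recurring question is whether this manifold is contractible.
Qiu \cite{Q2} proposed to approach the question by flowing down the global dimension function.
For the derived category of a Euclidean quiver this function has minimum one.
The minimum is attained exactly at the \emph{total semi-stability conditions},
those for which every indecomposable object is semi-stable \cite{Q1}.
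One therefore wants to know the shape of the space $\ToSS$ that they form,
or of its quotient $\PToSS=\ToSS/\CC$.

\subsection{Total semi-stability}

Let $\wpl$ be a tame weighted projective line. We write its weights as
\[
    \mathbf{w}=(w_1,w_2,w_3)=(p,q,1),\quad (2,2,n-2),\quad (2,3,n-3)
\]
in the affine types A, D and E respectively, so that $\sum_i 1/w_i>1$.
Then $\D=\D^b(\cohW)$ is the bounded derived category of a Euclidean quiver $\EQ$ of that type.

Following Qiu and Zhang \cite[Def.~3.3]{QZ}, a \emph{datum} $(\mu,z)$ is given by
real numbers $\mu_i^j>0$ ($1\le i\le3$, $j\in\ZZ_{w_i}$) with $\sum_j\mu_i^j=1$ for each $i$,
and by $z\in\CC^*$ with $\im z\ge0$.
Its central charge is defined on the structure sheaf and on the simple sheaves at the weighted points by
\begin{equation}\label{eq:Z}
    Z(\OO)=z,\qquad Z(S_i^j)=-\mu_i^j .
\end{equation}
The datum is \emph{non-degenerate} if $Z(V)\ne0$ for all indecomposable vector bundles $V$.
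A stability condition is \emph{concentrated} if its heart is a single slice.
A homotopy is \emph{linear} if it moves each point along a segment in the coordinates $(\mu,z)$.

Everything in this paper is governed by the inequality
\begin{equation}\label{eq:star}\tag{$\star$}
    \min_j\mu_1^j+\min_j\mu_2^j+\min_j\mu_3^j\ \ge\ 1 .
\end{equation}
Each point of $\PToSS$ has a datum (Lemma~\ref{lem:datum}).
Let $\Main\subset\PToSS$ be the locus where it satisfies \eqref{eq:star}.

\begin{theorem}\label{thm:main}
Let $\wpl$ be of any tame type.
\begin{enumerate}
\item Every non-degenerate datum gives a stability condition with central charge \eqref{eq:Z}.
It is totally semi-stable if \eqref{eq:star} holds, and in particular if the inequalities of
\cite[Defs.~5.1 and~6.1]{QZ} hold. When $\im z>0$, the condition \eqref{eq:star} is also necessary.
\item Let $\sigma$ be totally semi-stable, with the rank one tubes in phase one. Then
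\begin{itemize}
  \item its heart is $\cohW$ exactly when $\sigma$ is non-concentrated;
  \item its heart is equivalent to $\md\CC Q$, for a Euclidean quiver $Q$,
  exactly when $\sigma$ is concentrated.
\end{itemize}
\item The non-concentrated locus of $\PToSS$ is non-empty. Its closure is $\Main$,
which contracts linearly to any non-concentrated point $\sigma_0$. In type A, $\Main=\PToSS$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) contain the first two assertions of \cite[Thm.~1.1]{QZ}.
The third assertion there is that all of $\PToSS$ contracts linearly to $\sigma_0$.
Part (3) proves this in type A. In types D and E it proves it for $\Main$,
which is precisely the set cut out by the inequalities of \cite{QZ} (Remark~\ref{rem:lists}).
\emph{For the whole of $\PToSS$ in types D and E, the assertion is false.}
The following statement takes its place.

\begin{theorem}\label{thm:DE}
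In types D and E we have $\Main\ne\PToSS$, and the segment from a point of $\PToSS\setminus\Main$
to a non-concentrated point $\sigma_0$ always leaves $\PToSS$.
\begin{itemize}
  \item In type D, $\PToSS$ contracts to $\sigma_0$ by two successive linear homotopies.
  \item In type E, $\PToSS$ has infinitely many connected components. Each is contractible,
  and that of $\sigma_0$ contracts to $\sigma_0$ by two successive linear homotopies.
\end{itemize}
\end{theorem}

\begin{corollary}
The space $\ToSS$ is contractible if and only if the type is A or D.
\end{corollary}

The discrepancy comes from the proofs of \cite[Thms.~5.2 and~6.2]{QZ}, where an inequality between phases
is treated as equivalent to an inequality between real parts.
For real $z$ all phases are integers, and the first no longer implies the second.
The application to $\Stab\D$ in type A \cite[Cor.~1.2]{QZ} is not affected.

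Our proof of the criterion has two steps.
First, \eqref{eq:star} says that the Auslander--Reiten (AR) translation $\tau$ does not raise the degree of any line bundle.
Degree is additive, so the same holds for every vector bundle.
Second, Serre duality then splits every Harder--Narasimhan (HN) filtration, so indecomposables are semi-stable.
These two steps (Lemma~\ref{lem:tau} and Proposition~\ref{pp:criterion}) replace the arrow-by-arrow
calculations in five AR-quivers in \cite[\S\S4--6]{QZ}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:data}.
The later sections serve only for Theorem~\ref{thm:DE}.

The relation to earlier work is as follows.
\begin{itemize}
  \item The data, the phases of the tubes in Lemma~\ref{lem:datum}, the section in Proposition~\ref{pp:heart}
  and the linear flow are due to \cite{QZ}. We prove again what we need and use no result of that paper.
  For the non-concentrated heart, see also \cite{Ota}.
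  \item The splitting argument is classical. Geigle and Lenzing \cite[Prop.~5.5]{GL} use it for the standard degree
  $\mu_i^j=1/w_i$, where $\tau$ shifts all slopes by one constant, and Otani \cite{Ota} deduces that the
  corresponding stability condition has global dimension one.
  Wu and Zhang \cite[\S3]{WZ} express bounds on the global dimension in general through the effect of the Serre functor on phases.
  What we add is that, for arbitrary $\mu$, it is enough to test line bundles.
  \item For Dynkin quivers, Diaz, Gilbert and Kinser \cite{DGK} test total stability by comparing $\tau X$ with $X$
  along the border of the AR-quiver. The space of total stability conditions of a Dynkin quiver is contracted in \cite{F+}.
  \item Our type E example is an orientation that obstructs a system of slope inequalities.
  Marczinzik \cite{M} found an obstruction of this kind for classical slope functions in Dynkin type $E_7$.
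\end{itemize}

%=========================================================
\section{Preliminaries}
%=========================================================
The ground field is $\CC$. We write $K$ for the Grothendieck group of $\D$
and $\langle-,-\rangle$ for its Euler form.

\subsection{Stability conditions on triangulated categories}

A \emph{stability condition} $\sigma=(Z,\sli)$ is a homomorphism $Z\colon K\to\CC$ together with
full additive subcategories $\sli(\phi)$, $\phi\in\RR$, whose non-zero objects are called
semi-stable of phase $\phi$. The axioms are:
\begin{itemize}
  \item $Z(E)\in\RR_{>0}\,e^{\mathbf{i}\pi\phi}$ for $0\ne E\in\sli(\phi)$, and $\sli(\phi+1)=\sli(\phi)[1]$;
  \item $\Hom(\sli(\phi),\sli(\psi))=0$ for $\phi>\psi$;
  \item every object has a finite filtration with semi-stable factors of strictly decreasing phase;
  \item (support property) $\|[E]\|\le C|Z(E)|$ for all semi-stable $E$,
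  for a constant $C$ and a norm on $K\otimes\RR$.
\end{itemize}
The first three axioms imply that each $\sli(\phi)$ is closed under direct summands.
The \emph{heart} of $\sigma$ is $\h_\sigma=\sli(0,1]$. It is the heart of a bounded t-structure,
and two such hearts coincide if one contains the other.

The topology of $\Stab\D$ is that of convergence of $Z$ together with uniform convergence of the
largest and smallest phases of objects.
The group $\CC$ acts on $\Stab\D$ by rescaling $Z$ and translating phases \cite{B}.

\subsection{Weighted projective lines of tame type}

We use the following standard facts on sheaves \cite[\S\S1--2]{GL}.
The Picard group of $\wpl$ is generated by $\vec x_1,\vec x_2,\vec x_3$, with relations
$w_1\vec x_1=w_2\vec x_2=w_3\vec x_3=:\vec c$.
\begin{itemize}
\item[(W1)] The category $\cohW$ is noetherian and hereditary.
Each object of $\D$ is a finite sum of shifts of indecomposable sheaves.
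An indecomposable sheaf is either a vector bundle (torsion-free) or a torsion sheaf (of rank zero and finite length).
There are AR-sequences, and Serre duality reads
\[
    \Hom(X,Y[1])\cong\Hom(Y,\tau X)^*,\qquad \tau X=X(\vec c-\vec x_1-\vec x_2-\vec x_3).
\]
\item[(W2)] The group $K$ is generated by $[\OO]$, the $[S_i^j]$, and the class $\delta$ of the simple sheaves at ordinary points.
The only relations are $\sum_j[S_i^j]=\delta$.
Every vector bundle has a filtration by line bundles.
Every line bundle has the form $L=\OO(\sum_i j_i\vec x_i)$, and
\[
    [L]-[L(-\vec x_i)]=[S_i^{j_i}],\qquad [L(\vec c)]-[L]=\delta .
\]
\item[(W3)] The indecomposable torsion sheaves form tubes.
Each tube contains a sheaf of class $\delta$, and any two of its objects lie on an oriented cycle of irreducible maps.
For $x\in K$ we have $\langle x,\delta\rangle=\rk x=-\langle\delta,x\rangle$.
\end{itemize}

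We also use two consequences of the equivalence $\D\cong\D^b(\EQ)$ of \cite[\S5.4.1]{GL}
and the classical theory of Euclidean quivers \cite{H,R}.
\begin{itemize}
\item[(Q1)] We have $\langle x,x\rangle>0$ for $x\in K\setminus\ZZ\delta$,
and $\langle E,E\rangle\le1$ for indecomposable $E$.
In particular, the classes of indecomposable objects lie in finitely many cosets of $\ZZ\delta$.
\item[(Q2)] The indecomposable vector bundles form an AR-component $\ZZ\EQ$.
Thus each vertex of $\EQ$ gives a $\tau$-orbit, and each edge gives a path
\begin{equation}\label{eq:path}
    \cdots\to\tau X\to\tau Y\to X\to Y\to\tau^{-1}X\to\cdots
\end{equation}
through two orbits. A \emph{section} $\Gamma$ is a choice of one object $P_v$ in each orbit such that
the two chosen objects on each path \eqref{eq:path} are consecutive.
For a section, $Q=\Gamma^{\mathrm{op}}$ is a Euclidean quiver, and $\mathrm{RHom}(\bigoplus_vP_v,-)$
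is an equivalence $\D\to\D^b(\md\CC Q)$ that takes the $P_v$ to the indecomposable projectives.
If $\EQ$ is a tree, then all its orientations occur as $Q$.
\end{itemize}
We write $\h_\Gamma\subset\D$ for the heart that corresponds to $\md\CC Q$.
It consists of the objects $H$ with $\Hom(P_v,H[k])=0$ for all $v$ and all $k\ne0$.

\begin{convention}
Fix a simple sheaf $R$ at an ordinary point.
Each $\CC$-orbit in $\ToSS$ has a unique member with $Z(R)=-1$ and $\phi(R)=1$,
and we identify $\PToSS$ with the set of these members.
The charge and phase of $R$ are continuous on $\ToSS$, so $\ToSS\cong\CC\times\PToSS$ as topological spaces.
\end{convention}

\subsection{Slopes}

Given a datum, define the \emph{degree} $d\colon K\to\RR$ by $d(\OO)=0$ and $d(S_i^j)=\mu_i^j$.
It is positive on non-zero torsion sheaves, and $Z=z\cdot\rk-d$.
The \emph{slope} of a non-zero sheaf is $\nu=d/\rk\in\RR\cup\{+\infty\}$. Put
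\[
    \theta(s)=\tfrac1\pi\arg(z-s)\in[0,1]\quad\text{for } s\in\RR\setminus\{z\},\qquad \theta(+\infty)=1 .
\]
Then $\arg Z(E)=\pi\theta(\nu(E))$ for every sheaf with $Z(E)\ne0$.
If $\im z>0$, then $\theta$ is positive and strictly increasing, and the datum is non-degenerate.
If $z$ is real, then $\theta$ is $0$ below $z$ and $1$ above $z$.

A non-zero sheaf is \emph{$\nu$-semi-stable} if it has no subsheaf of larger slope.
All non-zero torsion sheaves are $\nu$-semi-stable.
By \cite[Prop.~2.4]{B}, applied to the stability function $\mathbf{i}\cdot\rk-d$, sheaves have HN-filtrations for $\nu$
unless there is an infinite chain of subsheaves of strictly increasing slope, or of quotients of strictly decreasing slope.
The first is impossible because a subsheaf of larger slope has smaller rank.
The second is impossible because $\cohW$ is noetherian.

%=========================================================
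\section{Total semi-stability data: all types at once}\label{sec:data}
%=========================================================
\subsection{The heart}

\begin{lemma}\label{lem:datum}
The central charge of $\sigma\in\PToSS$ comes from a non-degenerate datum $(\mu,z)$,
and each indecomposable sheaf $E$ has phase $\theta(\nu(E))$.
The map $\sigma\mapsto(\mu,z)$ is a homeomorphism onto its image.
\end{lemma}
\begin{proof}
Let $V$ be an indecomposable bundle and $M$ an indecomposable sheaf of class $\delta$.
By (W3), $\Hom(V,M)$ and $\Hom(M,V[1])$ are non-zero, so
\[
    \phi(M)-1\le\phi(V)\le\phi(M).
\]
Taking $M=R$ gives $\phi(V)\in[0,1]$.
Hence any $M$ has $\phi(M)\in[0,2]$, and $Z(M)=-1$ forces $\phi(M)=1$.
The phase is constant on oriented cycles of non-zero maps, so all torsion sheaves have phase one.
Since semi-stable objects have non-zero charge, the first assertion follows.

The phases of the indecomposables determine the slicing, so the continuous map $\sigma\mapsto(\mu,z)$ is injective.
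Let $\sigma'\in\PToSS$ have central charge $Z'$. The support property of $\sigma$ gives
$|Z'(E)/Z(E)-1|\le C\|Z'-Z\|$ for all indecomposable sheaves $E$.
Both phases of $E$ lie in $[0,1]$, so their difference tends to zero uniformly in $E$ as $Z'\to Z$.
Thus the inverse is continuous.
\end{proof}

\begin{proposition}\label{pp:heart}
Let $\sigma\in\PToSS$. If $\im z>0$, then $\sigma$ is non-concentrated and $\h_\sigma=\cohW$.
If $z$ is real, then $\h_\sigma=\sli(1)=\h_\Gamma$ for a section $\Gamma$.
\end{proposition}
\begin{proof}
If $\im z>0$, all indecomposable sheaves have phase in $(0,1]$.
So $\cohW\subset\h_\sigma$, and the two hearts are equal. The objects $\OO$ and $R$ have different phases.

If $z$ is real, all phases are integers and $\h_\sigma=\sli(1)$.
For $N=w_1w_2w_3$, the functor $\tau^{-N}$ is the twist by $k\vec c$, where $k=N(\sum_i1/w_i-1)>0$.
It adds $k$ to the slope of every bundle. So along each path \eqref{eq:path} the phase,
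which cannot decrease, jumps exactly once from $0$ to $1$.
The two objects after the jump are the first objects of phase one in their orbits.
Hence the indecomposable bundles $P$ with $\phi(P)=1$ and $\phi(\tau P)=0$ form a section $\Gamma$.
For such $P$, for $H\in\sli(1)$ and for $n>0$, comparing phases gives
\[
    \Hom(P,H[-n])=0,\qquad \Hom(P,H[n])\cong\Hom(H[n-1],\tau P)^*=0 .
\]
So $\h_\sigma\subset\h_\Gamma$, and the two hearts are equal.
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{pp:exist}
Each non-degenerate datum gives a stability condition $\sigma(\mu,z)$ with central charge \eqref{eq:Z},
in which every $\nu$-semi-stable sheaf $E$ is semi-stable of phase $\theta(\nu(E))$.
\end{proposition}
\begin{proof}
The indecomposable summands of a $\nu$-semi-stable sheaf $E$ have slope $\nu(E)$, so $\nu(E)\ne z$ by non-degeneracy.
Give $E[n]$ the phase $\theta(\nu(E))+n$, and let $\sli(\phi)$ be the extension closure of
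the objects of this form that have phase $\phi$. The first axiom is clear.
If $E[n]$ has larger phase than $E'[n']$, then either $n>n'$, or $n=n'$ and $\nu(E)>\nu(E')$.
In both cases $\Hom(E[n],E'[n'])=0$.
For the third axiom, filter an object by its shifted cohomology sheaves and refine by their HN-filtrations for $\nu$.
The phases weakly decrease, and we merge the factors of equal phase.

It suffices to check the support property on indecomposable semi-stable objects.
By (Q1) their classes are $\alpha+n\delta$ with $\alpha$ in a finite set.
For each $\alpha$, the ratio $\|\alpha+n\delta\|/|Z(\alpha)-n|$ is bounded over the integers $n\ne Z(\alpha)$
(cf.\ \cite[Prop.~1.2]{WZ}).
\end{proof}

\begin{lemma}\label{lem:tau}
The inequality \eqref{eq:star} holds if and only if $d(\tau L)\le d(L)$ for all line bundles $L$,
if and only if $d(\tau V)\le d(V)$ for all vector bundles $V$.
\end{lemma}
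\begin{proof}
Twist $L=\OO(\sum_i j_i\vec x_i)$ successively by $-\vec x_1$, $-\vec x_2$, $-\vec x_3$ and $\vec c$. By (W2),
\[
    d(L)-d(\tau L)=\mu_1^{j_1}+\mu_2^{j_2}+\mu_3^{j_3}-1 .
\]
The $j_i$ are arbitrary, which gives the first equivalence.
The second holds because $d-d\circ\tau$ is additive and bundles are filtered by line bundles.
\end{proof}

\begin{proposition}\label{pp:criterion}
If a non-degenerate datum satisfies \eqref{eq:star}, then $\sigma(\mu,z)\in\PToSS$.
Conversely, every point of $\PToSS$ with $\im z>0$ satisfies \eqref{eq:star}.
\end{proposition}
\begin{proof}
Assume \eqref{eq:star}. By Proposition~\ref{pp:exist}, it is enough to show that
a bundle $V$ that is not $\nu$-semi-stable decomposes.
Let $A\subset V$ be the first step of its HN-filtration, and put $B=V/A\ne0$.
Every non-zero $F\subset B$ has $\nu(F)<\nu(A)<+\infty$. So $B$ is torsion-free, and Lemma~\ref{lem:tau} gives
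\[
    \nu(\tau F)\le\nu(F)<\nu(A).
\]
Thus all non-zero subsheaves of $\tau B$ have slope less than $\nu(A)$,
while all non-zero quotients of $A$ have slope at least $\nu(A)$.
Therefore $\Ext^1(B,A)\cong\Hom(A,\tau B)^*=0$, and $V\cong A\oplus B$.

Conversely, let $\sigma\in\PToSS$ and let $L$ be a line bundle.
The AR-sequence ending at $L$ gives non-zero maps $\tau L\to E\to L$ with $E$ indecomposable,
so $\phi(\tau L)\le\phi(L)$.
If $\im z>0$, then $\theta$ is strictly increasing and so $d(\tau L)\le d(L)$. Now apply Lemma~\ref{lem:tau}.
\end{proof}

\subsection{The linear flow}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Propositions~\ref{pp:exist} and~\ref{pp:criterion}, only the comparison with \cite{QZ} remains.
In types D and E we have $1-\mu_1^{i+1}=\mu_1^i$, so \eqref{eq:star} reads
\begin{equation}\label{eq:first}
    \mu_1^i\le\mu_2^j+\mu_3^k\qquad\text{for all } i,j,k .
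\end{equation}
This is one of the inequalities in each of the three type E lists of \cite[Def.~6.1]{QZ}.
The type D list \cite[Def.~5.1]{QZ} is $|\mu_1^i-\mu_2^j|\le\mu_3^k$ for all $i,j,k$, which also contains it.

(2) Rescaling $Z$ by a positive number does not change the slicing, so Proposition~\ref{pp:heart} applies.
Its two kinds of heart are not equivalent, since $\OO$ has infinite length in $\cohW$.

(3) By Lemma~\ref{lem:datum} and Proposition~\ref{pp:criterion}, the closed set $\Main$
contains all non-concentrated points, and it is homeomorphic to the set of non-degenerate data that satisfy \eqref{eq:star}.
The datum $\mu_i^j=1/w_i$, $z=\mathbf{i}$ gives a non-concentrated point.
Let $(\mu_0,z_0)$ be the datum of any such point $\sigma_0$. For $(\mu,z)\in\Main$, consider
\[
    (1-t)(\mu,z)+t(\mu_0,z_0),\qquad 0\le t\le1 .
\]
These data satisfy the convex condition \eqref{eq:star}.
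For $t>0$ the last coordinate has positive imaginary part, so they are non-degenerate and non-concentrated.
This is the linear contraction. It also shows that the non-concentrated points are dense in $\Main$.
In type A we have $w_3=1$ and $\mu_3^1=1$, so \eqref{eq:star} always holds.
\end{proof}

\begin{remark}\label{rem:lists}
The lists of \cite{QZ} are in fact equivalent to \eqref{eq:star}, although no proof here relies on this.
Indeed, \eqref{eq:star} implies every inequality
\[
    \sum_{i,j}n_i^j\mu_i^j\ge r,\qquad\text{where } n_i^j\ge0 \text{ and } \sum_jn_i^j=r \text{ for each } i .
\]
Each listed inequality takes this form after adding multiples of the relations $\sum_j\mu_i^j=1$.
In type D one has $r=1$. In type E, the inequalities other than \eqref{eq:first} have, in their printed order,
$r=3$ for $\widetilde{E_6}$, $r=2,3,6$ for $\widetilde{E_7}$, and $r=2,3,3,6,6,15,10$ for $\widetilde{E_8}$.
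For example, the last one for $\widetilde{E_8}$ has the coefficients $(4,6)$, $(2,5,3)$ and $(4,3,2,1,0)$.
\end{remark}

%=========================================================
\section{The Euclidean case: concentrated stability conditions}
%=========================================================
Let $\Gamma$ be a section with quiver $Q$.
We identify a class $x\in K$ with its dimension vector $x_v=\langle P_v,x\rangle$.
Thus $[P_v]$ counts the paths that start at $v$, and the class of the injective
\begin{equation}\label{eq:inj}
    I_v=\tau P_v[1]
\end{equation}
counts the paths that end at $v$.
Torsion sheaves lie in $\h_\Gamma$ by Serre duality, and $\delta$ is the minimal positive imaginary root of $Q$.

Any real numbers $m_v>0$ with $\sum_v m_v\delta_v=1$ define a stability condition with
\[
    \sli(1)=\h_\Gamma,\qquad Z(x)=-\textstyle\sum_v m_vx_v .
\]
It lies in $\PToSS$ \emph{whatever the $m_v$ are}, since every indecomposable object is a shift of a module.
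These stability conditions form a simplex $C_\Gamma$, which is open in the affine space of real central charges with $Z(\delta)=-1$.
By Proposition~\ref{pp:heart}, the concentrated locus is the disjoint union of the $C_\Gamma$.
As $\tau$ preserves rank, on $C_\Gamma$ we have
\begin{equation}\label{eq:mass}
    d(\tau^{-1}V)-d(V)=\sum_v m_v\big([\tau^{-1}V]-[V]\big)_v .
\end{equation}
By Lemma~\ref{lem:tau}, \eqref{eq:star} fails as soon as this is negative for one bundle $V$.

\begin{proposition}\label{pp:fail}
In types D and E we have $\Main\ne\PToSS$.
No segment from a point $\sigma\in\PToSS\setminus\Main$ to a non-concentrated point stays in $\PToSS$.
\end{proposition}
\begin{proof}
Choose $Q$ so that some leaf $u$ is a sink, and let $u'$ be its neighbour.
Then $[P_u]=[I_u]-[I_{u'}]$, so $[\tau^{-1}P_u]=[P_{u'}]-[P_u]$ by \eqref{eq:inj}.
Hence $[\tau^{-1}P_u]-[P_u]$ has coordinate $-1$ at $u$.
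So \eqref{eq:mass} is negative for $V=P_u$ when $m_u$ is large compared with the other $m_v$.

For the second claim, the points of the segment that are close to $\sigma$, but different from it,
have $\im z>0$ and violate \eqref{eq:star}.
By Proposition~\ref{pp:criterion}, they are not in $\PToSS$.
\end{proof}

\begin{example}
Let $Q$ be of type $\widetilde{D_4}$, with arrows from the centre $0$ to the leaves $1,2,3,4$.
The six sheaves $S_i^j$ are the thin modules supported on the centre and two leaves,
and complementary pairs of leaves belong to the same tube.
Take $m_1=\frac12$ and $m_v=\frac1{10}$ for $v\ne1$.
All three partitions are $\frac7{10}+\frac3{10}$, so the left side of \eqref{eq:star} is $\frac9{10}$.
\end{example}

\begin{proposition}\label{pp:components}
Each $C_\Gamma$ that misses $\Main$ is a connected component of $\PToSS$.
The rest of $\PToSS$ retracts onto $\Main$ by a linear homotopy that fixes $\Main$.
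\end{proposition}
\begin{proof}
The concentrated locus $\{\im z=0\}$ is closed in $\PToSS$, and the $C_\Gamma$ partition it into relatively open sets.
So any union of them is closed in $\PToSS$. Together with the closed set $\Main$ they cover $\PToSS$.
Hence a simplex that misses $\Main$ is both open and closed.

Suppose that $C_\Gamma$ meets $\Main$.
The function $f=\sum_i\min_j\mu_i^j-1$ is continuous and concave, and $\Main=\{f\ge0\}$.
Take a point of $C_\Gamma\cap\Main$ and move its $\mu$ slightly towards $(1/w_i)$, keeping $z$.
This gives $\rho\in C_\Gamma$ with $f(\rho)>0$. For $\sigma\in C_\Gamma$, put
\[
    e(\sigma)=\max\{0,-f(\sigma)\},\qquad
    r(\sigma)=\frac{f(\rho)\,\sigma+e(\sigma)\,\rho}{f(\rho)+e(\sigma)}\in C_\Gamma .
\]
Concavity gives $f(r(\sigma))\ge0$, and $r(\sigma)=\sigma$ if $\sigma\in\Main$.
Move each $\sigma$ to $r(\sigma)$ along the segment between them, which lies in $C_\Gamma$.
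By the first paragraph, these homotopies glue continuously with the constant homotopy on $\Main$.
\end{proof}

By Propositions~\ref{pp:fail} and~\ref{pp:components} and Theorem~\ref{thm:main}(3),
Theorem~\ref{thm:DE} now follows from the two propositions below.

%=========================================================
\section{The Euclidean case: affine type D}
%=========================================================
\begin{proposition}
In type D, every $C_\Gamma$ meets $\Main$.
\end{proposition}
\begin{proof}
Call a vertex $v$ of $Q$ \emph{inner} if it is not a leaf. Then $\rk P_v=\delta_v=2$.
Let $S=S_i^j$ with $i\in\{1,2\}$, and put
\[
    a=\langle P_v,S\rangle,\qquad b=\langle P_v,\tau S\rangle=-\langle S,P_v\rangle .
\]
Since $[S]+[\tau S]=\delta$, we have $a+b=2$.
The classes $x=[P_v]\pm[S]$ have non-zero rank, so (Q1) gives $0<\langle x,x\rangle\le2\pm(a-b)$.
Hence $a=b=1$. That is, $[S]$ agrees with $\delta/2$ at every inner vertex.

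Each $S_3^k$ is non-zero at some inner vertex.
Otherwise, being indecomposable, it would be the simple module at a leaf.
It would then be projective or injective, and so of non-zero rank.

Take $m_v$ proportional to $1$ at the inner vertices and to $\varepsilon$ at the leaves.
As $\varepsilon\to0$, all $\mu_1^j$ and $\mu_2^j$ tend to $\frac12$, and all $\mu_3^k$ have positive limits.
So \eqref{eq:star} holds for small $\varepsilon>0$.
\end{proof}

%=========================================================
\section{The Euclidean case: affine type E}
%=========================================================
\begin{proposition}
In type E, infinitely many $C_\Gamma$ miss $\Main$.
\end{proposition}
\begin{proof}
The diagram is a tree with one branch vertex $o$ and three leaves $s,u,v$.
Choose $\Gamma$ so that all arrows of $Q$ point away from $s$.
Then all coordinates of $[P_s]$ equal $1$, and $[I_y]$ is the indicator function of the path from $s$ to $y$.
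Hence $[P_s]=[I_u]+[I_v]-[I_o]$, and \eqref{eq:inj} gives
\[
    [\tau^{-1}P_s]=[P_o]-[P_u]-[P_v].
\]
All coordinates of this vector are at most $1$, and the one at $s$ is $0$.
So \eqref{eq:mass} is negative for $V=P_s$ at every point of $C_\Gamma$, and $C_\Gamma$ misses $\Main$.
The same holds for the distinct sections $\tau^k\Gamma$, $k\in\ZZ$, which all have the same quiver.
\end{proof}

%=========================================================
\end{document}
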